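# A short proof of the Otter threshold for asymmetric tree correlation testing and graph alignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maier and Massoulié proved that correlation testing for asymmetric Poisson Galton–Watson trees has a threshold at Otter's constant, and that the algorithm MPAlign partially aligns sparse correlated random graphs whenever such testing is feasible. We give a short, self-contained proof of both statements. Below the threshold we compute the trace of an operator that is triangular on subtree counts. Above it we use one inequality for mutual information, which follows from superadditivity.

## 1. The theorem

### Trees

Fix $\lambda>0$ and $s,s'\in(0,1]$, and put
$$\rho=ss',\qquad m=\lambda ss'.$$
Let $\mathcal X_d$ be the set of finite rooted unlabelled trees of depth at most $d$. We write $|t|$ for the number of **edges** of $t$. The *branches* of $t$ are the trees hanging from the children of its root. Otter [10] proved that the number $a_k$ of rooted unlabelled trees with $k$ edges satisfies
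$$a_k\sim D\,k^{-3/2}\alpha^{-k},\qquad D>0,\quad \alpha=0.3383\ldots$$

Let $T_*$ be a Galton–Watson tree with $\mathrm{Poi}(m)$ offspring. To form $T$, give each vertex of $T_*$ an independent $\mathrm{Poi}(\lambda s-m)$ number of extra children, each the root of an independent $\mathrm{Poi}(\lambda s)$ Galton–Watson tree. Form $T'$ from $T_*$ independently in the same way, with $s'$ in place of $s$. Cut all three trees at depth $d$ and forget the labels.

Let $P_d$ be the law of $(T,T')$, with marginals $\nu_d,\nu'_d$, and set
$$Q_d=\nu_d\otimes\nu_d',\qquad L_d=P_d/Q_d,\qquad I_d=\mathrm{KL}(P_d\,\|\,Q_d)=E_{P_d}\log L_d .$$
Thus $I_d$ is the mutual information of $T$ and $T'$. Poisson thinning gives two facts.

* **(T1)** $T$ is a $\mathrm{Poi}(\lambda s)$ Galton–Watson tree. Given $T$, the tree $T_*$ is distributed as the component of the root when each edge is kept independently with probability $s'$. The same holds for $T'$ with $s,s'$ exchanged.
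* **(T2)** Under $P_{d+1}$ the branches come from three independent Poisson processes. The pairs of branches at shared children have intensity $mP_d$. The other branches of $T$ and of $T'$ have intensities $(\lambda s-m)\nu_d$ and $(\lambda s'-m)\nu_d'$.

Testing is *feasible* if there are sets $A_d\subseteq\mathcal X_d^2$, called tests, with $Q_d(A_d)\to0$ and $\liminf P_d(A_d)>0$.

### Graphs

Write $s=qr$ and $s'=q'r'$ with $q,r,q',r'\in(0,1]$. From an Erdős–Rényi graph $G(N,\lambda/N)$, obtain $G$ by keeping vertices with probability $q$ and edges with probability $r$. Obtain $G'$ independently from the same graph using $q',r'$. Call the vertex sets $V,V'$, and put $V_*=V\cap V'$. The graphs are observed with their labels scrambled, and the correct partner of $i\in V_*$ is $i$ itself.

Balls are induced subgraphs. Let $B(i,a)$ be the ball of radius $d-1$ about $a$ in $G-i$, rooted at $a$. Define $B'(j,b)$ likewise in $G'-j$. **MPAlign** declares $(i,j)\in V\times V'$ a *match* if

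* the balls of radius $2d$ about $i$ in $G$ and about $j$ in $G'$ are trees, and
* there are distinct neighbours $i_1,i_2,i_3$ of $i$ and distinct neighbours $j_1,j_2,j_3$ of $j$ with $(B(i,i_k),B'(j,j_k))\in A_{d-1}$ for $k=1,2,3$.

It assigns to each matched $i$ one of its matches. It achieves *one-sided partial alignment* if, with high probability (w.h.p.) as $N\to\infty$, at least a fixed positive fraction of $V_*$ is assigned correctly and only $o(N)$ vertices are assigned wrongly.

**Theorem 1** (Maier–Massoulié [1]).

**(a)** If $ss'\le\alpha$, then for every $\lambda$ we have $\sup_d I_d<\infty$, and testing is infeasible.

**(b)** If $ss'>\alpha$, there is $\lambda_0(s,s')$ such that for all $\lambda>\lambda_0$ we have $I_d\to\infty$, and testing is feasible.

**(c)** Testing is feasible if and only if $m>1$ and $\sup_dI_d=\infty$. In that case, for some $C>0$, the tests $A_d=\{L_d\ge e^{Cm^d}\}$ satisfy
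$$Q_d(A_d)\le e^{-Cm^d},\qquad \liminf_{d\to\infty} P_d(A_d)>0.\tag{1}$$

**(d)** Let $m>1$ and let $(A_d)$ be any tests satisfying (1). Let $d=\lfloor c\log N\rfloor$, where $c>0$ and $4c\log(\lambda\max\{s,s'\})<1$. Then MPAlign achieves one-sided partial alignment. With the tests of (c), it runs in polynomial time w.h.p.

This is the precise form of the main theorem [1, Theorem 1.1]. Parts (a) and (b) are its phase transition, and (c) and (d) give its algorithmic statement.

### Previous proofs

Tree correlation testing was introduced in [4]. For $s=s'$ and equal vertex sets, the analogues of (c) and (d) are due to Ganassali, Lelarge and Massoulié [3]. In that case the threshold was conjectured by Piccioli, Semerjian, Sicuro and Zdeborová [5] and proved by Ganassali, Massoulié and Semerjian [2]. The paper [1] extends these proofs to the asymmetric model, and the survey [7] presents the same route. Mao, Wu, Xu and Yu [6] reach Otter's threshold with a different algorithm. Cheng, Wang and Ying [8, 9] treat symmetric models with growing degree.

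The proof in [1–3] has four main parts:

1. An explicit diagonalization of $L_d$ by Fourier inversion.
2. A Gaussian limit in the resulting basis, from which a first test is extracted.
3. An amplification of that test by fourth-moment estimates.
4. A martingale and law-of-large-numbers analysis of $L_d$, which gives (1).

### What is new

The theorem is known. Our contribution is a proof that needs no formula for the eigenfunctions, no test amplification and no martingales.

* The second moment of $L_d$ is read off from a triangular matrix (§2).
* A new inequality, Lemma 3, bounds $I_{d+1}$ from below in terms of the law of $L_d$. It shows that if $\rho>1/3$ and $\lambda\ge6$, then $I_k>6$ at a single depth forces $I_d\to\infty$. It also supplies such a depth, using only the moments of finitely many Poisson sums (§§3–4).
* The same inequality and a one-line bound on $L_d$ give (c) (§5).

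Section 6 proves (d) by a short version of the usual local argument.

Several ideas are borrowed. Finding eigenvalues of a Markov operator from its action on polynomials is classical; see for example [11]. The Gaussian limit as $\lambda\to\infty$ comes from [2, 5]. The three-branch rule and the recursion (9) come from [3]. Charging false matches to short cycles in $G\cup G'$ appears in [9].

Besides Otter's estimate, we use only textbook facts: data processing, extinction and variance for Galton–Watson processes, and three facts about Poisson and Gaussian variables that are stated where they are used.

## 2. Below the threshold

**Proposition 2** ([1, 2]). $\displaystyle E_{Q_d}L_d^2=\sum_{\beta\in\mathcal X_d}\rho^{|\beta|}.$

*Proof.* For $\beta,t\in\mathcal X_d$, let $\phi_\beta(t)$ count the *copies* of $\beta$ in $t$, meaning the subtrees that contain the root and are isomorphic to $\beta$ as rooted trees. Clearly $\phi_\beta(t)\le 2^{|t|}$. When $|t|\le|\beta|$ we have $\phi_\beta(t)=\mathbf 1_{t=\beta}$, so the $\phi_\beta$ are linearly independent.

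*The $\phi_\beta$ span a dense subspace of $L^2(\nu_d)$.* The function $g_d(z)=Ez^{|T|}$ is finite for all $z>0$, because $g_0=1$ and $g_{d+1}(z)=\exp(\lambda s(zg_d(z)-1))$. In particular $\phi_\beta\in L^2(\nu_d)$.

The span is closed under products, as one sees by grouping pairs of copies according to their union. It contains the constants. It also contains $t\mapsto|t|$, which counts the nontrivial paths from the root. Hence it contains every term of the series
$$\mathbf 1_{t=\beta}=\sum_{j\ge0}(-1)^j\,\phi_\beta(t)\binom{|t|-|\beta|}{j}.$$
The partial sums are bounded in absolute value by $4^{|t|}$, so the series converges in $L^2(\nu_d)$. This proves density.

*Triangularity.* Each copy of $\beta$ in $T$ lies in $T_*$ with probability $(s')^{|\beta|}$, by (T1). So
$$E[\phi_\beta(T_*)\mid T]=(s')^{|\beta|}\phi_\beta(T).$$
Next, group the copies of $\beta$ in $T'$ by their intersection $S$ with $T_*$. The rest of such a copy lies in the independent pieces added at the vertices of $S$. Given $T_*$, the expected number of copies with intersection $S$ therefore depends only on the isomorphism type of $S$. Hence, for some constants $w_{\beta\gamma}$,
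$$E[\phi_\beta(T')\mid T_*]=\phi_\beta(T_*)+\sum_{|\gamma|<|\beta|}w_{\beta\gamma}\,\phi_\gamma(T_*).$$

Define $Kf(t)=E[f(T')\mid T=t]$. Its adjoint is $K^*f(t')=E[f(T)\mid T'=t']$. Since $T$ and $T'$ are independent given $T_*$, the two displays show that $K\phi_\beta$ equals $(s')^{|\beta|}\phi_\beta$ plus a combination of counts of smaller trees. The same holds for $K^*$ with $s$ in place of $s'$. Thus
$$KK^*\phi_\beta\in\rho^{|\beta|}\phi_\beta+\operatorname{span}\{\phi_\gamma:|\gamma|<|\beta|\}.$$

*The trace.* List the trees by size and apply Gram–Schmidt to the $\phi_\beta$. This gives an orthonormal basis $(u_\beta)$ of $L^2(\nu_d)$ in which $KK^*$ is triangular with the same diagonal. So $\|K^*u_\beta\|^2=\langle u_\beta,KK^*u_\beta\rangle=\rho^{|\beta|}$. Since $K^*u(t')=\langle L_d(\cdot,t'),u\rangle$, Parseval's identity gives $E_{Q_d}L_d^2=\sum_\beta\|K^*u_\beta\|^2$. ∎

**Proof of Theorem 1(a).** If $\rho\le\alpha$, then $E_{Q_d}L_d^2\le M:=\sum_k a_k\alpha^k<\infty$. Jensen's inequality gives $I_d\le\log E_{P_d}L_d\le\log M$. Cauchy–Schwarz gives $P_d(A)^2\le M\,Q_d(A)$ for every test $A$. ∎

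## 3. An information inequality

**Lemma 3.** For every $d\ge0$ and every $\ell\in(0,\lambda]$,
$$I_{d+1}\ \ge\ \ell\rho\int_0^1E_{P_d}\log\Big(1+\frac{uL_d}{\ell}\Big)\,du.\tag{2}$$

*Proof.* For $y\ge0$ the function $\ell\mapsto\ell\log(1+y/\ell)$ is nondecreasing, so we may take $\ell=\lambda$.

If $(X_i)$ is a finite family of independent indicators, then for any $Y$
$$I((X_i);Y)=\sum_iH(X_i)-H((X_i)\mid Y)\ge\sum_iI(X_i;Y).$$
If $(Y_j)$ is a second such family, possibly dependent on the first, applying this twice gives
$$I((X_i);(Y_j))\ge\sum_{i,j}I(X_i;Y_j).\tag{3}$$

Let $(T,T')\sim P_{d+1}$. Give every branch of $T$ and every branch of $T'$ an independent uniform colour in $\{1,\dots,n\}$. In particular, the two branches at a shared child are coloured independently. Let $X_{t,a}$ indicate that $T$ has a branch of shape $t$ and colour $a$, and define $Y_{t',b}$ likewise for $T'$.

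By (T2), the $X_{t,a}$ are independent, and so are the $Y_{t',b}$. Data processing, (3) and the symmetry of the colours give, for every finite $F\subseteq\mathcal X_d$,
$$I_{d+1}\ge \sum_{t,t'\in F}n^2\,I(X_{t,1};Y_{t',1}).\tag{4}$$

Fix $t,t'$ and write $X=X_{t,1}$, $Y=Y_{t',1}$. By (T2), the events $\{X=0\}$, $\{Y=0\}$ and $\{X=Y=0\}$ have probabilities $e^{-x}$, $e^{-y}$ and $e^{-x-y+z}$, where
$$x=\frac{\lambda s\,\nu_d(t)}n,\qquad y=\frac{\lambda s'\nu_d'(t')}n,\qquad z=\frac{mP_d(t,t')}{n^2}.$$
Put $v=EX\cdot EY$ and $w=\operatorname{Cov}(X,Y)=e^{-x-y}(e^z-1)$. As $n\to\infty$,
$$n^2w\to mP_d(t,t'),\qquad w/v\to L_d(t,t')/\lambda .$$
A relative entropy is a sum of nonnegative terms $p\log(p/q)-p+q$. Keeping only the term of the outcome $X=Y=1$, we get
$$I(X;Y)\ge(v+w)\log\Big(1+\frac wv\Big)-w=w\int_0^1\log\Big(1+\frac{uw}{v}\Big)\,du.$$
Insert this in (4), let $n\to\infty$, and then let $F$ increase to $\mathcal X_d$. ∎

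We use (2) in two ways.

**Growth.** Since $\log(1+x)\ge\log x$, we have $I_{d+1}\ge\ell\rho\,(I_d-1-\log\ell)$. For $1/\rho<\ell\le\lambda$ this reads
$$I_{d+1}-\theta_\ell\ \ge\ \ell\rho\,(I_d-\theta_\ell),\qquad\text{where }\ \theta_\ell=\frac{\ell\rho\,(1+\log\ell)}{\ell\rho-1}.\tag{5}$$

**A starting value.** Take $\ell=\lambda$ and use $\log(1+ux)\ge ux/(1+x)$ for $u\in[0,1]$. Let $Z$ be any nonzero function in $L^2(P_d)\cap L^2(Q_d)$. Applying Cauchy–Schwarz to $E_{P_d}Z=E_{Q_d}[L_dZ]$, we get
$$I_{d+1}\ \ge\ \frac\rho2\,E_{Q_d}\frac{L_d^2}{1+L_d/\lambda}\ \ge\ \frac\rho2\cdot\frac{(E_{P_d}Z)^2}{E_{Q_d}Z^2+E_{P_d}Z^2/\lambda}.\tag{6}$$

## 4. Above the threshold

In this section $s,s'$ are fixed, and limits are taken as $\lambda\to\infty$.

**Lemma 4.** For each $d$ there are random variables $f_\beta=f_\beta(T)$ and $f'_\beta=f'_\beta(T')$, indexed by $\beta\in\mathcal X_d$ and depending on $\lambda$, with the following properties. Each moment of each of them stays bounded, and
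$$Ef_\beta f_\gamma\to\mathbf 1_{\beta=\gamma},\qquad Ef'_\beta f'_\gamma\to\mathbf 1_{\beta=\gamma},\qquad E_{P_d}f_\beta f'_\gamma\to\rho^{|\beta|/2}\,\mathbf 1_{\beta=\gamma}.$$

*Proof.* For $d=0$ take the constant $1$. Given the functions at depth $d$, let $(T,T')\sim P_{d+1}$ and set
$$Y_\beta=\frac1{\sqrt{\lambda s}}\Big(\sum_{t\text{ branch of }T}f_\beta(t)-\lambda s\,E_{\nu_d}f_\beta\Big).$$
Define $Y'_\beta$ in the same way from $T'$, $f'_\beta$ and $s'$.

These are centred sums over the Poisson process in (T2), whose total intensity is at most $\lambda$. By Campbell's formula, the joint cumulant of sums $\sum g_1,\dots,\sum g_j$ over a Poisson process of intensity $\Lambda$ is $\int g_1\cdots g_j\,d\Lambda$. By Hölder's inequality, each joint cumulant of order $j\ge3$ of the $Y$'s and $Y'$'s is therefore $O(\lambda^{1-j/2})$. Their covariances are
$$EY_\beta Y_\gamma=Ef_\beta f_\gamma,\qquad EY'_\beta Y'_\gamma=Ef'_\beta f'_\gamma,\qquad EY_\beta Y'_\gamma=\sqrt\rho\,E_{P_d}f_\beta f'_\gamma .$$
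Moments are polynomials in cumulants. So every joint moment converges to the corresponding moment of a family of independent Gaussian pairs $(\xi_\beta,\xi'_\beta)$, with standard marginals and correlation $\rho^{(|\beta|+1)/2}$.

Let $h_0=1,h_1,\dots$ be the orthonormal Hermite polynomials. For a standard Gaussian pair with correlation $x$, they satisfy $Eh_j(\xi)h_k(\xi')=x^k\mathbf 1_{j=k}$. If $\gamma\in\mathcal X_{d+1}$ has $\gamma_\beta$ branches of shape $\beta$, define the finite products
$$f_\gamma=\prod_\beta h_{\gamma_\beta}(Y_\beta),\qquad f'_\gamma=\prod_\beta h_{\gamma_\beta}(Y'_\beta).$$
The numbers $\gamma_\beta$ determine $\gamma$, and $\sum_\beta\gamma_\beta(|\beta|+1)=|\gamma|$. All the claims at depth $d+1$ now follow from the convergence of moments. ∎

**Proof of Theorem 1(b).** Since $\rho>\alpha$, we can fix $k$ with $a_k\rho^{k+1}>12$. At depth $k$ put $Z=\sum_{|\beta|=k}f_\beta f'_\beta$, a sum of $a_k$ terms. By Lemma 4,
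$$E_{P_k}Z\to a_k\rho^{k/2},\qquad E_{Q_k}Z^2\to a_k,\qquad E_{P_k}Z^2=O(1).$$
Thus (6) gives $\liminf_{\lambda\to\infty}I_{k+1}\ge a_k\rho^{k+1}/2>6$. Choose $\lambda_0\ge6$ so that $I_{k+1}>6$ for all $\lambda>\lambda_0$.

Since $\rho>1/3$, we have $6\rho>2$ and $\theta_6<2(1+\log6)<6$. So for each $\lambda>\lambda_0$, inequality (5) with $\ell=6$ gives $I_d\to\infty$ as $d\to\infty$. Also $m>1$, so feasibility follows from part (c), which we prove next. ∎

## 5. From information to tests

**Proof of Theorem 1(c).** The trees $T,T'$ are independent given $T_*$, and $\sum_t\nu_d(t)L_d(t,t')=1$ for each $t'$. So for every $\tau\in\mathcal X_d$,
$$E\big[L_d(T,T')\mathbf 1_{T_*=\tau}\big]\le\sum_{t,t'}L_d(t,t')\,\nu_d(t)\,\Pr(T'=t'\mid T_*=\tau)=1 .$$
Counting plane trees gives $a_k\le4^k$, so $\sum_\tau8^{-|\tau|}\le2$. Hence in the correlated model
$$L_d=8^{|T_*|}\,W_d\qquad\text{with}\qquad EW_d\le2.\tag{7}$$

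*Necessity.* Suppose that $(A_d)$ witnesses feasibility. By data processing,
$$I_d\ge P_d(A_d)\log\frac1{Q_d(A_d)}-\log2\to\infty.$$
If $m\le1$, the uncut tree $T_*$ is almost surely finite. By (7), the laws of $L_d$ under $P_d$ are then tight. The bound $P_d(A_d)\le P_d(L_d>x)+xQ_d(A_d)$ forces $P_d(A_d)\to0$, a contradiction. So $m>1$.

*Sufficiency.* Suppose that $m>1$ and $\sup_d I_d=\infty$. Some $I_k$ exceeds $\theta_\lambda$. By (5) with $\ell=\lambda$, there is $C>0$ with $I_d\ge2Cm^d$ for all large $d$. Let $A_d=\{L_d\ge e^{Cm^d}\}$. Markov's inequality gives $Q_d(A_d)\le e^{-Cm^d}$.

The size of generation $j$ of $T_*$ has mean $m^j$ and variance $m^j(m^j-1)/(m-1)$. So $|T_*|$ has $L^2$ norm $O(m^d)$. Since $(\log_+w)^2\le w$, identity (7) shows that $\log_+L_d$ has norm $O(m^d)$ in $L^2(P_d)$. By Cauchy–Schwarz,
$$2Cm^d\le I_d\le Cm^d+E_{P_d}[\mathbf 1_{A_d}\log_+L_d]\le Cm^d+O(m^d)\,P_d(A_d)^{1/2}.$$
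Hence $\liminf P_d(A_d)>0$. ∎

## 6. From trees to graphs

We prove Theorem 1(d). W.h.p. the sizes of $V,V',V_*$ are within $N^{2/3}$ of their means. Condition on such vertex sets.

Distinct pairs of vertices are then independent. A pair in $V$ is an edge of $G$ with probability $p$, a pair in $V'$ is an edge of $G'$ with probability $p'$, and a pair in $V_*$ is an edge of both with probability $p_*$. These probabilities are $O(1/N)$, and
$$\big(|V|p,\ |V'|p',\ |V_*|p_*\big)=(\lambda s,\ \lambda s',\ m)+O(N^{-1/3}).\tag{8}$$
We use nothing else about the model. So the proof also covers the construction in [1] that augments an intersection graph.

Fix $\kappa>\lambda\max\{s,s'\}$ with $4c\log\kappa<1$. Then $\kappa>1$ and $\kappa^d\le N^{1/4-\varepsilon}$ for some $\varepsilon>0$.

### Step 1. Balls are small

Let $Z_k$ count the vertices at distance $k$ from a given vertex in one of the two graphs. Comparison with a binomial variable gives a constant $\eta>0$ such that, for large $N$,
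$$E[e^{xZ_{k+1}}\mid Z_k]\le e^{\kappa xZ_k}\qquad(0\le x\le\eta).$$
By induction, $E\exp(\eta\kappa^{-k}Z_k)\le e^\eta$. Thus $Z_k>(2/\eta)\kappa^k\log N$ has probability $O(N^{-2})$. By a union bound, w.h.p. all degrees are $O(\log N)$ and all balls of radius $d$ have at most $N^{1/4}$ vertices.

### Step 2. Few vertices are near a short cycle

A *lasso* at $i$ is a path of length at most $4d$ from $i$, followed by one new edge back to a vertex of the path. We require its edges to split into at most three consecutive blocks, each contained in $G$ or in $G'$.

There are $O(d^4)$ choices for the length, the point of return and the blocks. In a first-moment count, each path edge contributes a factor at most $\kappa$, and the closing edge contributes $O(1/N)$. So $i$ has a lasso with probability $O(d^4\kappa^{4d}/N)=o(1)$. By Markov's inequality, w.h.p. only $o(N)$ vertices have a lasso.

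If $i$ has no lasso, its balls of radius $2d$ are trees. Indeed, an edge of such a ball outside its breadth-first tree would produce a lasso.

### Step 3. Many true pairs match

We use the following exploration. Start from two distinct roots, each with a *type*, which is a nonempty subset of $\{G,G'\}$. Process vertices in breadth-first order until a prescribed depth is reached. To process $v$, reveal for each undiscovered $w$ which graphs in the type of $v$ contain the edge $vw$. If any do, then $w$ becomes a child of $v$, and those graphs form its type. No pair is examined twice.

We also use Le Cam's Poisson approximation. Suppose independent random vectors each equal $0$ or a coordinate vector, and are nonzero with probabilities $p_w$. Then their sum is within total variation distance $\sum p_w^2$ of a vector of independent Poisson variables with the same mean.

Explore to depth $d$ from distinct $i,i'\in V_*$, both of type $\{G,G'\}$. Suppose at most $N^{1/4}$ vertices have been found so far. By (8), the next offspring vector is within total variation distance $O(N^{-1/3})$ of independent Poisson variables with the following means:

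* $m,\ \lambda s-m,\ \lambda s'-m$ for children of types $\{G,G'\},\{G\},\{G'\}$, if the parent has type $\{G,G'\}$;
* $\lambda s$ or $\lambda s'$ for children of the parent's type, if that type is $\{G\}$ or $\{G'\}$ respectively.

This branching process is exactly the construction of $(T,T')$. Its expected size is $O(\kappa^d)=o(N^{1/4})$. So we can couple the exploration with two independent copies of it so that, w.h.p., they agree and have at most $N^{1/4}$ vertices.

For pairs not joined in the explored forest, only absences of edges have been revealed. Given such a forest, the probability that $G\cup G'$ has a further edge between discovered vertices is therefore $O(N^{1/2}/N)$. If there is none, the vertices whose type contains $G$ form the two balls of radius $d$ in $G$, and likewise for $G'$. Hence the pairs of balls at $i$ and at $i'$ have joint law within $o(1)$ of $P_d\otimes P_d$ in total variation.

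Let $E_i$ be the event that the two balls of radius $d$ at $i$ are trees and $(i,i)$ meets the three-neighbour condition of MPAlign. We have shown that
$$\Pr(E_i)=\pi_d+o(1),\qquad \Pr(E_i\cap E_{i'})=\pi_d^2+o(1),$$
where $\pi_d$ is the corresponding probability under $P_d$. By (T2),
$$\pi_d\ge\Pr\big(\mathrm{Poi}(mP_{d-1}(A_{d-1}))\ge3\big),$$
so $\liminf\pi_d>0$ by (1). By Chebyshev's inequality and Step 2, w.h.p. a fraction $\pi_d-o(1)$ of the vertices $i\in V_*$ satisfy $E_i$ and have no lasso. For each of them, $(i,i)$ is a match.

### Step 4. Disjoint branches fail the test

Call $(i,a,j,b)$ *bad* if $B(i,a)$ and $B'(j,b)$ are vertex-disjoint trees, have at most $N^{1/4}$ vertices each, and form a pair in $A_{d-1}$.

Explore $(G-i,\,G'-j)$ to depth $d-1$ from $a$ and $b$, with types $\{G\}$ and $\{G'\}$. If the quadruple is bad, the exploration returns exactly these two trees, since they are disjoint.

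While at most $2N^{1/4}$ vertices have been found, each offspring number in $G$ is conditionally $\mathrm{Bin}(n,p)$ for some $n$ with $np=\lambda s+O(N^{-1/3})$. For $0\le k\le n$,
$$\Pr(\mathrm{Bin}(n,p)=k)\le\frac{(np)^k}{k!}e^{-(n-k)p}\le\Pr(\mathrm{Poi}(\lambda s)=k)\,e^{O((k+1)N^{-1/3})}.$$
The same holds in $G'$ with $\lambda s'$. Over a forest with at most $2N^{1/4}$ vertices, the error factors multiply to $e^{O(N^{-1/12})}\le2$.

The sequence of offspring numbers determines the two trees. Summing over these sequences, the quadruple is bad with probability at most $2Q_{d-1}(A_{d-1})\le2e^{-Cm^{d-1}}$. There are $O(N^4)$ quadruples, and $m^{d-1}\ge m^{-2}N^{c\log m}$. So w.h.p. none is bad.

### Step 5. A false match creates a lasso

Assume the conclusions of Steps 1 and 4, and let $(i,j)$ be a match with $i\ne j$. For each $k=1,2,3$, the trees $B(i,i_k)$ and $B'(j,j_k)$ must share a vertex $x_k$. The three trees $B'(j,j_k)$ are disjoint, so two of them avoid $i$, say those with $k=1,2$.

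For $k=1,2$, follow the tree path in $G$ from $i$ to $x_k$ until it first meets the tree path in $G'$ from $x_k$ to $j$. Then follow the latter to $j$. This gives a path from $i$ to $j$ of length at most $2d$. It starts with the edge $ii_k$ and consists of $G$-edges followed by $G'$-edges.

Follow the first of these two paths until it first meets the second after leaving $i$, and return to $i$ along the second. Since $i_1\ne i_2$, this is a cycle. It has length at most $4d$ and consists of three blocks, possibly empty, in $G$, $G'$ and $G$. So $i$ has a lasso. By symmetry, so does $j$.

By Step 2, only $o(N)$ vertices are therefore assigned wrongly. The vertices found in Step 3 take part in no false match on either side, so they are assigned correctly. They also survive if conflicting matches are discarded to make the output injective. This proves one-sided partial alignment.

### Step 6. Running time

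Let $t,t'\in\mathcal X_{d+1}$ have branches $t_1,\dots,t_n$ and $t'_1,\dots,t'_{n'}$. With the convention $0^0=1$,
$$L_{d+1}(t,t')=e^{m}\sum_M(1-s')^{n-|M|}(1-s)^{n'-|M|}\prod_{(a,b)\in M}\frac{L_d(t_a,t'_b)}{\lambda},\tag{9}$$
where $M$ ranges over the partial matchings between the two lists.

To see this, list the branches of each tree in an independent uniformly random order. By (T2), the probability that the lists have lengths $n,n'$ and the shared children form a given matching $M$ of size $k$ is
$$e^{m-\lambda s-\lambda s'}\,\frac{m^k(\lambda s-m)^{n-k}(\lambda s'-m)^{n'-k}}{n!\,n'!}.$$
Multiply by the probabilities of the branch shapes, sum over $M$, and divide by the probability of the same lists in the independent model. The result is the right side of (9). It does not depend on the orders, so it equals $L_{d+1}(t,t')$.

To evaluate (9), process $t_1,\dots,t_n$ in turn, recording the subset of branches of $t'$ already used. This takes $2^{n'}\mathrm{poly}(n,n')$ arithmetic operations, which is $N^{O(1)}$ by the degree bound in Step 1. A test needs one such evaluation for each pair of vertices at equal depth. The rest of MPAlign is clearly polynomial. Aborting when the degree bound fails makes the running time polynomial on every input. This completes the proof of Theorem 1. ∎

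## References

1. J. Maier, L. Massoulié. Asymmetric graph alignment and the phase transition for asymmetric tree correlation testing. arXiv:2504.02299.
2. L. Ganassali, L. Massoulié, G. Semerjian. Statistical limits of correlation detection in trees. arXiv:2209.13723.
3. L. Ganassali, M. Lelarge, L. Massoulié. Correlation detection in trees for planted graph alignment. arXiv:2107.07623.
4. L. Ganassali, L. Massoulié. From tree matching to sparse graph alignment. arXiv:2002.01258.
5. G. Piccioli, G. Semerjian, G. Sicuro, L. Zdeborová. Aligning random graphs with a sub-tree similarity message-passing algorithm. arXiv:2112.13079.
6. C. Mao, Y. Wu, J. Xu, S. H. Yu. Random graph matching at Otter's threshold via counting chandeliers. arXiv:2209.12313.
7. L. Massoulié. Computational thresholds in high-dimensional statistics: the case of graph alignment. arXiv:2510.24914.
8. J. Cheng, Z. Wang, L. Ying. Achieving almost exact recovery in almost quadratic time: rank-based graph matching via local tree correlation tests. arXiv:2607.09087.
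9. J. Cheng, Z. Wang, L. Ying. Near-quadratic error-free graph matching above Otter's threshold via approximate local tree correlation testing. arXiv:2611.02281.
10. R. Otter. The number of trees. *Annals of Mathematics* 49 (1948), 583–599.
11. C. Cannings. The latent roots of certain Markov chains arising in genetics: a new approach, I. Haploid models. *Advances in Applied Probability* 6 (1974), 260–290.
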